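# The Erdős similarity problem in the large, in every dimension

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

Our main result is this.

**Theorem 0.1.** *Let $d\ge 1$, let $A\subset\mathbb R^d$ be unbounded, and let $\varepsilon>0$. There is a closed set $E\subset\mathbb R^d$ such that*
$$|E\cap Q|\ge 1-\varepsilon\ \text{ for every unit cube } Q,\qquad |E\cap Q|\to 1\ \text{ as } \operatorname{dist}(0,Q)\to\infty, \tag{0.1}$$
*and such that $E$ contains no set $x+TA$ with $x\in\mathbb R^d$ and $T\in GL_d(\mathbb R)$. More generally, $E$ contains no unbounded set of the form $P(A)$, where $P:\mathbb R^d\to\mathbb R^d$ is a polynomial map.*

Here $|\cdot|$ denotes Lebesgue measure when applied to a set, and cubes have sides parallel to the axes. By the density of a measurable set $G\subset\mathbb R$ we mean
$$D(G)=\limsup_{L\to\infty}\ \sup_{y\in\mathbb R}\frac{|G\cap[y,y+L]|}{L}.$$
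This quantity is unchanged by dilations.

The theorem is deduced from a statement about covering space by parallel slabs.

**Theorem 0.2.** *For every $m\ge1$ and $0<\varepsilon<1$ there is an integer $N=N(m,\varepsilon)$ with the following property. Given any nonzero linear forms $\ell_1,\dots,\ell_N$ on $\mathbb R^m$, there are open sets $G_1,\dots,G_N\subset\mathbb R$ with $D(G_j)\le\varepsilon$ and*
$$\mathbb R^m=\bigcup_{j=1}^N\ell_j^{-1}(G_j). \tag{0.2}$$
*One may take $N(2,\varepsilon)\le C\varepsilon^{-1}\log(2/\varepsilon)$, with $C$ absolute.*

No arithmetic relation among the forms is assumed. We set one form aside and cover its kernel many times over, using the other forms and induction on $m$. Each of these coverings is almost periodic, so it also covers a small proportion of the hyperplanes parallel to the kernel. After rescaling, the different coverings succeed independently of one another. The hyperplanes on which they all fail then have small density, and we cover those with the form that was set aside.

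Apply Theorem 0.2 to the forms $(x,t)\mapsto x+t\cdot a_j$ on $\mathbb R\times\mathbb R^d$, contract the sets $G_j$ by a common large factor, and use them in the first coordinate. This gives

**Corollary 0.3.** *Given any $N(d+1,\varepsilon/2)$ points $a_j\in\mathbb R^d$, there are closed sets $E_j\subset\mathbb R^d$, each of measure at least $1-\varepsilon$ in every unit cube, such that no affine map sends every $a_j$ into the corresponding $E_j$.*

On the line we also obtain a rate in (0.1). For $A\subset\mathbb R$, let $\nu_A(R)$ be the number of integers $k\ge0$ such that $2^k\le R$ and $A$ meets $\{2^k\le|y|<2^{k+1}\}$.

**Theorem 0.4.** *Let $A\subset\mathbb R$ be unbounded and let $\varepsilon>0$. There is a closed set $E\subset\mathbb R$ containing no set $x+tA$ with $t\neq0$, such that*
$$\big|[y,y+1]\setminus E\big|\le\min\Big(\varepsilon,\ \frac{25}{1+\nu_A(|y|)}\Big)\qquad\text{for all }y\in\mathbb R.$$

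This rate is sharp up to a logarithm of $\nu_A$. Yip ([Y], Proposition 3.1) shows that if $\eta$ is decreasing, $1\le a_1<a_2<\cdots$ and $\sum\eta(a_n)<\infty$, then every measurable $E$ with $|[y,y+1]\setminus E|\le\eta(y)$ for $y\ge1$ contains a dilate of $\{a_n\}$. So for $A=\{2^n\}$ the order $1/\nu_A$ cannot be replaced by $1/(\nu_A\log^{1+\delta}\nu_A)$, for any $\delta>0$.

Erdős [E] conjectured that for every infinite $A\subset\mathbb R$ some set of positive measure contains no affine copy of $A$. The version "in the large", where $A$ is unbounded and $E$ must be large in every unit interval, was treated for arithmetic progressions in [BKM], and for further classes of sequences in [KP] and [GMY]. Yip [Y] recently settled it on the line, with sets whose density tends to one. Thus the statement about affine copies in Theorem 0.1 is his when $d=1$. It does not directly give the case $d\ge2$, because the coordinates of $x+TA$ run through uncountably many different projections of $A$.

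The use of random constructions in these problems goes back to Kolountzakis [K], and treating one compact set of copies at a time is standard (see [KP]). A related covering question is the pyjama problem, solved by Manners [M]. There the pattern of strips is prescribed and the directions are chosen, whereas in Theorem 0.2 the directions are prescribed.

Our argument does not settle Erdős's conjecture for bounded sets, since we need the unboundedness of $A$ to place the sets $G_j$ in disjoint regions. For recent work on the bounded case see [O], [Ya] and, for polynomial images, [BY].

## §1 Covering by slabs

We write $\mathbb T^r=\mathbb R^r/\mathbb Z^r$ and give it the supremum metric, with $\|\theta\|$ the distance from $\theta$ to $0$. For $\alpha\in\mathbb R^r$ and $y\in\mathbb R$, we regard $y\alpha$ as a point of $\mathbb T^r$. The closure of $\{y\alpha:y\in\mathbb R\}$ is a compact group $H_\alpha$, whose Haar probability measure we call $m_\alpha$.

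We begin with a form of Weyl's theorem.

**Lemma 1.1.** *If $K\subset\mathbb T^r$ is closed, then $D(\{y:y\alpha\in K\})\le m_\alpha(K)$.*

*Proof.* Let $k\in\mathbb Z^r$. As $L\to\infty$, the average of $e^{2\pi iyk\cdot\alpha}$ over an interval of length $L$ tends to $1$ if $k\cdot\alpha=0$ and to $0$ otherwise, uniformly in the interval. In both cases the limit is the integral of the character against $m_\alpha$. By uniform approximation the same holds for every continuous function on $\mathbb T^r$. Now approximate $\chi_K$ from above by continuous functions. ∎

The next lemma supplies the independence.

**Lemma 1.2.** *Let $\beta_1,\dots,\beta_M\in\mathbb R^s$ and $\rho>0$. There are nonzero real numbers $\lambda_1,\dots,\lambda_M$ such that*
$$D\big(\{x:\|x\lambda_g\beta_g\|\ge\rho\ \text{ for all } 1\le g\le M\}\big)\le\big(1-\lceil1/\rho\rceil^{-s}\big)^M.$$

*Proof.* The coordinates of the $\beta_g$ generate a countable field. Choose $\lambda_1,\dots,\lambda_M$ linearly independent over this field, and put $\alpha=(\lambda_1\beta_1,\dots,\lambda_M\beta_M)$. For $k_1,\dots,k_M\in\mathbb Z^s$, we have $\sum_g\lambda_g\,k_g\cdot\beta_g=0$ if and only if every $k_g\cdot\beta_g$ vanishes. Thus the closed groups $H_\alpha$ and $\prod_gH_{\beta_g}$ have the same annihilator. They therefore coincide, and $m_\alpha=\prod_gm_{\beta_g}$.

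Let $n=\lceil1/\rho\rceil$, and divide $\mathbb T^s$ into $n^s$ half-open cubes of side $1/n$. For each $g$, one of these cubes has $m_{\beta_g}$-measure at least $n^{-s}$. Subtracting a point of $H_{\beta_g}$ that lies in this cube, we get
$$m_{\beta_g}(\{\|\theta\|<\rho\})\ge n^{-s}.$$
The lemma follows from Lemma 1.1 applied to the closed set $\prod_g\{\|\theta_g\|\ge\rho\}$. ∎

For the induction we need coverings that tolerate a small perturbation, with a tolerance independent of the forms. We take the distance to the empty set to be infinite.

**Proposition 1.3.** *For every $m\ge1$ and $0<\varepsilon<1$ there are integers $N,r\ge1$ and a number $\delta>0$ with the following property. Given nonzero linear forms $\ell_1,\dots,\ell_N$ on a real vector space $V$ of dimension $m$, there are vectors $\alpha_j\in\mathbb R^r$ and closed, possibly empty, sets $K_j\subset\mathbb T^r$ such that*
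$$\text{for every }v\in V\text{ there is a }j\text{ with }\ell_j(v)\alpha_j\in K_j, \tag{1.1}$$
$$D\big(\{y:\operatorname{dist}(y\alpha_j,K_j)\le\delta\}\big)\le\varepsilon\quad\text{for every }j. \tag{1.2}$$

*Proof.* A form that we do not use is given $K_j=\emptyset$. We can always increase $r$, by replacing $\alpha_j$ with $(\alpha_j,0)$ and $K_j$ with $K_j\times\{0\}$.

Let $n_0=\lceil3/\varepsilon\rceil$. Suppose first that $n_0$ of the forms are multiples of a single form, say $\ell_j=c_j\ell$ for $j\le n_0$. Take $\alpha_j=1/c_j$ and $K_j=[(j-1)/n_0,\ j/n_0]\subset\mathbb T$. Then (1.1) holds, and so does (1.2) for any $\delta\le1/n_0$. We call this the parallel case. It proves the proposition for $m=1$.

Now let $m\ge2$, and suppose that $N,r,\delta$ work in dimension $m-1$, with $\delta\le1/n_0$. Put $s=rN$ and choose $M$ so that
$$\big(1-\lceil4/\delta\rceil^{-s}\big)^M\le\varepsilon.$$
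We claim that
$$N'=MN+n_0,\qquad r'=Ms,\qquad\delta'=\delta/4$$
work in dimension $m$.

Given $N'$ forms, select one of them and call it $\ell_*$. Unless we are in the parallel case, at least $MN$ of the forms have nonzero restriction to $W=\ker\ell_*$. Arrange $MN$ of these in disjoint groups $J_1,\dots,J_M$ of size $N$. Applying the induction hypothesis on $W$ to each group separately, we obtain $\alpha_j$ and $K_j$ for every $j$ in these groups.

Fix $e\in V$ with $\ell_*(e)=1$, and put
$$\beta_g=\big(\ell_j(e)\alpha_j\big)_{j\in J_g}\in\mathbb R^s.$$
Let $\lambda_1,\dots,\lambda_M$ be given by Lemma 1.2 with $\rho=\delta/4$. For $j\in J_g$ define
$$\alpha_j'=\lambda_g\alpha_j,\qquad K_j'=\{\theta:\operatorname{dist}(\theta,K_j)\le\delta/2\}.$$
For the selected form define
$$\alpha_*'=(\lambda_1\beta_1,\dots,\lambda_M\beta_M),\qquad K_*'=\{(\theta_1,\dots,\theta_M):\|\theta_g\|\ge\delta/2\text{ for all }g\}.$$

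We first check (1.2). The closed $\delta'$-neighborhood of $K_j'$ lies in the closed $\delta$-neighborhood of $K_j$. Since $D$ is dilation invariant, (1.2) holds for $j\in J_g$. Every point within $\delta'$ of $K_*'$ has $\|\theta_g\|\ge\delta/4$ for all $g$. So (1.2) holds for $\ell_*$, by the choice of $M$ and of the $\lambda_g$.

To check (1.1), write $v=w+xe$ with $w\in W$ and $x=\ell_*(v)$. If $x\alpha_*'\in K_*'$ we are done. Otherwise there is a $g$ with $\|x\lambda_g\beta_g\|<\delta/2$. By (1.1) for the group $J_g$, applied at the point $\lambda_gw\in W$, there is a $j\in J_g$ with $\ell_j(\lambda_gw)\alpha_j\in K_j$. Now
$$\ell_j(v)\alpha_j'=\ell_j(\lambda_gw)\alpha_j+x\lambda_g\ell_j(e)\alpha_j.$$
The last term is a block of coordinates of $x\lambda_g\beta_g$, so it is within $\delta/2$ of $0$. Hence $\ell_j(v)\alpha_j'\in K_j'$. ∎

Taking $G_j=\{y:\operatorname{dist}(y\alpha_j,K_j)<\delta\}$ proves the first assertion of Theorem 0.2. The resulting bound for $N$ increases by an exponential with each dimension. In the next section we do much better for $m=2$.

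## §2 Random arcs

In the plane, the kernel of the selected form is a line, and we can cover it at random. The estimate we use is the union bound familiar from Dvoretzky's problem of covering a circle by random arcs [D].

**Proposition 2.1.** *Let $\ell_0,\dots,\ell_n$ be nonzero linear forms on $\mathbb R^2$, with none of $\ell_1,\dots,\ell_n$ a multiple of $\ell_0$. Let $q$ be a positive integer, let $\varepsilon_1,\dots,\varepsilon_n\in(1/q,1]$, and suppose that*
$$q\prod_{j=1}^n\Big(1-\varepsilon_j+\frac1q\Big)<\varepsilon_0. \tag{2.1}$$
*Then there are open sets $G_0,\dots,G_n\subset\mathbb R$ with $D(G_j)\le\varepsilon_j$ such that the sets $\ell_j^{-1}(G_j)$ cover $\mathbb R^2$.*

*Proof.* Choose coordinates $(x,t)$ with $\ell_0=x$. For $j\ge1$ we may then write $\ell_j=c_j(t+\beta_jx)$ with $c_j\neq0$. Put $\beta=(\beta_1,\dots,\beta_n)$.

Let $B$ be the set of $\theta\in\mathbb T^n$ for which there is a $u\in\{0,1/q,\dots,(q-1)/q\}$ with
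$$\|u+\theta_j\|\ge\tfrac12\big(\varepsilon_j-\tfrac1q\big)\qquad\text{for all }1\le j\le n.$$
This set is closed, and its Lebesgue measure is at most the left side of (2.1). By Fubini's theorem, the mean of $m_\beta(B-h)$ over $h\in\mathbb T^n$ equals that measure. So we can fix $h$ with $m_\beta(B-h)<\varepsilon_0$. For small $\delta>0$, the closed $\delta$-neighborhood of $B-h$ still has $m_\beta$-measure less than $\varepsilon_0$. Define
$$G_0=\{x:\operatorname{dist}(x\beta+h,B)<\delta\},\qquad G_j=\{y:\|y/c_j+h_j\|<\varepsilon_j/2\}\quad(j\ge1).$$
Lemma 1.1 gives $D(G_0)\le\varepsilon_0$. For $j\ge1$, the set $G_j$ is periodic with density $\varepsilon_j$.

Let $(x,t)$ be a point with $x\notin G_0$. Then $\theta=x\beta+h$ is not in $B$. Choose $u\in\{0,1/q,\dots,(q-1)/q\}$ with $\|t-u\|\le1/(2q)$. There is a $j\ge1$ with $\|u+\theta_j\|<\frac12(\varepsilon_j-\frac1q)$, and therefore $\|t+\beta_jx+h_j\|<\varepsilon_j/2$. This says that $\ell_j(x,t)\in G_j$. ∎

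Take all $\varepsilon_j=\varepsilon$ and $q=\lceil2/\varepsilon\rceil$. The left side of (2.1) is at most $(3/\varepsilon)e^{-\varepsilon n/2}$, so (2.1) holds once $n>(2/\varepsilon)\log(3/\varepsilon^2)$. Among any $n+\lceil3/\varepsilon\rceil$ nonzero forms, either $n$ are not multiples of the first, or we are in the parallel case of §1. This finishes the proof of Theorem 0.2.

If the densities are allowed to vary, the logarithm disappears.

**Corollary 2.2.** *Let $a_1,a_2,\dots$ be distinct real numbers and let $n_0\ge4$. There are $n_1>n_0$ and open sets $G_n\subset\mathbb R$, for $n_0\le n\le n_1$, such that $D(G_n)\le4/n$ and every $(x,t)\in\mathbb R^2$ satisfies $x+ta_n\in G_n$ for some $n$ in this range.*

*Proof.* No two of the forms $x+ta_n$ are proportional. Apply Proposition 2.1 with $x+ta_{n_0}$ in the role of $\ell_0$, with densities $4/n$, and with $q=n_1$. The left side of (2.1) is at most
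$$n_1\prod_{n_0<n\le n_1}\Big(1-\frac3n\Big)\le n_1\Big(\frac{n_0+1}{n_1+1}\Big)^3.$$
This is less than $4/n_0$ when $n_1$ is large. ∎

## §3 Proof of the main theorem

Since the forms are linear, (0.2) remains true when every $G_j$ is replaced by $\lambda^{-1}G_j$, for any $\lambda>0$. Given $\eta>0$, taking $\lambda$ large lets us assume that
$$|G_j\cap I|\le D(G_j)+\eta\qquad\text{for every unit interval }I\text{ and every }j. \tag{3.1}$$

Theorem 0.1 is the special case of the following result in which $V$ consists of the restrictions to $A$ of polynomial maps.

**Theorem 3.1.** *Let $A$ be any set, and let $V$ be a real vector space of maps $A\to\mathbb R^d$ whose dimension is at most countable. For every $\varepsilon>0$ there is a closed set $E\subset\mathbb R^d$ satisfying (0.1) such that $f(A)\not\subset E$ for every unbounded $f\in V$.*

Call a set $K\subset V$ *localized* if there are a finite-dimensional subspace $W\supset K$, a coordinate $k\le d$, points $a_n\in A$, numbers $R_n\to\infty$ and a constant $C\ge1$ such that the forms $f\mapsto f_k(a_n)$ are nonzero on $W$ and
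$$C^{-1}R_n<|f(a_n)|<CR_n\qquad\text{for all }f\in K\text{ and all }n. \tag{3.2}$$

**Lemma 3.2.** *The unbounded members of $V$ are covered by countably many localized sets.*

*Proof.* Since $V$ is a countable union of finite-dimensional subspaces, it is enough to treat one such subspace $W$. We argue by induction on its dimension.

Fix a norm on $W$, and let $e_a:W\to\mathbb R^d$ be evaluation at $a$. If the operator norms $\|e_a\|$ are bounded, then $W$ has no unbounded member. Otherwise, choose points $a_n$ so that $R_n=\|e_{a_n}\|\to\infty$ and $e_{a_n}/R_n$ converges. The limit has norm one, so one of its coordinates, say the $k$th, is a nonzero form $\ell$ on $W$.

For $i\ge1$ put
$$K_i=\{f\in W:\|f\|\le i,\ |\ell(f)|\ge1/i\}.$$
For all large $n$, the form $f\mapsto f_k(a_n)$ is nonzero, and $R_n/(2i)\le|f(a_n)|\le iR_n$ on $K_i$. Thus $K_i$ is localized. These sets cover $W\setminus\ker\ell$, and the induction hypothesis applies to $\ker\ell$. ∎

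*Proof of Theorem 3.1.* We may assume $\varepsilon<1$. List the sets of Lemma 3.2 as $K_1,K_2,\dots$, and treat them in order.

At stage $i$, let $W,k,a_n,R_n,C$ be the data belonging to $K_i$, and put $\varepsilon_i=\varepsilon/(2i)$. Since $R_n\to\infty$, we can select $N(\dim W,\varepsilon_i)$ indices $n$ so that the annuli
$$S_n=\{y\in\mathbb R^d:C^{-1}R_n<|y|<CR_n\}$$
are at distance more than $\sqrt d$ from one another and from all annuli selected at earlier stages.

Apply Theorem 0.2 and (3.1) to the corresponding forms $f\mapsto f_k(a_n)$ on $W$. We obtain open sets $G_n\subset\mathbb R$, each of measure at most $2\varepsilon_i$ in every unit interval, such that every $f\in W$ has $f_k(a_n)\in G_n$ for some selected $n$. Put
$$U_i=\bigcup_{n\text{ selected}}\{y\in S_n:y_k\in G_n\}.$$
This set is open and bounded. By (3.2), it meets $f(A)$ for every $f\in K_i$.

Let $E=\mathbb R^d\setminus\bigcup_iU_i$. Then $E$ is closed, and $f(A)\not\subset E$ for every unbounded $f\in V$. A unit cube $Q$ meets at most one selected annulus. If it meets none, then $Q\subset E$. If it meets one from stage $i$, Fubini's theorem gives $|Q\setminus E|\le\varepsilon/i$. Each stage involves only a bounded region, so both parts of (0.1) follow. ∎

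*Proof of Theorem 0.4.* List in increasing order the shells $\{2^k\le|y|<2^{k+1}\}$, $k\ge0$, that meet $A$, and choose $a_n\in A$ in the $4n$th of them. Then $|a_{n+1}|\ge8|a_n|$ and $\nu_A(|a_n|)=4n$.

The pairs $(x,t)$ with $t\ne0$ are covered by the countably many sets
$$K_{i,s}=\{|x|\le i,\ 2^s\le|t|\le2^{s+1}\},\qquad i\ge1,\ s\in\mathbb Z,$$
and we again treat these one at a time. Given $K_{i,s}$, put
$$S_n=\{y:\tfrac34\,2^s|a_n|<|y|<3\cdot2^s|a_n|\}.$$
Choose $n_0\ge\max(4,\,5/\varepsilon,\,|s|+3)$ so large that the following hold for all $n\ge n_0$:

- $2^s|a_n|\ge1$;
- $x+ta_n\in S_n$ whenever $(x,t)\in K_{i,s}$;
- $S_n$ is at distance more than $1$ from all the sets used at earlier stages.

Since $|a_{n+1}|\ge8|a_n|$, the sets $S_n$ with $n\ge n_0$ are also at distance more than $1$ from one another.

By Corollary 2.2 and (3.1), there are open sets $G_n$, for $n_0\le n\le n_1$, such that $G_n$ has measure at most $5/n$ in every unit interval and every $(x,t)$ satisfies $x+ta_n\in G_n$ for some $n$. At this stage we remove the sets $G_n\cap S_n$ from the line. Their union meets $x+tA$ for every $(x,t)\in K_{i,s}$.

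Let $E$ be the closed set that remains after all stages. It contains no set $x+tA$ with $t\neq0$. An interval $[y,y+1]$ meets at most one of the sets $S_n$ that were used, and it lies in $E$ if it meets none. If it meets $S_n$, then $|y|\le2^{s+2}|a_n|$, and so
$$1+\nu_A(|y|)\le1+4n+|s|+2\le5n.$$
Hence
$$\big|[y,y+1]\setminus E\big|\le\frac5n\le\min\Big(\varepsilon,\ \frac{25}{1+\nu_A(|y|)}\Big).\qquad∎$$
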